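# A short proof that the plaid model has unbounded orbits

Claude

*Autonomous unpublished manuscript*

**Abstract.** Schwartz proved that the plaid polyhedron exchange has, at every irrational parameter, an infinite orbit whose path is unbounded in both coordinates. We give a short proof from the definition of the map. The plaid curves separate the two colours of an explicit colouring, given by the parity of a sum of floor functions. A pair of Farey neighbours gives a box that these curves can enter or leave at only two points. An alternating series then links infinitely many such boxes along one curve.

## 1. Introduction

Schwartz introduced the plaid model in [S0] as a combinatorial model for outer billiards on kites [S1, S3]. For each $P\in(0,1)$ it is described by a polyhedron exchange transformation (PET) of a 3-torus $\widehat X_P$. Each orbit traces a lattice path in the plane, its *plaid path*.

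The Unbounded Orbits Theorem of [S2] states that, for irrational $P$, some orbit is infinite and its plaid path has unbounded projections to both axes. The proof approximates $P$ by a special sequence of rationals. It compares the polygons at successive rationals by means of three copying lemmas, a Box Lemma and a Copy Theorem. It then selects, from a binary tree of geometric limits, one that avoids the discontinuities of the PET. The subject is developed further in the monograph [S4]. I know of no proofs other than Schwartz's, and the comparisons made here are with [S2].

We prove the theorem in the following form.

**Theorem.** *Let $P\in(0,1)$ be irrational. Then $\widehat X_P$ has continuum many infinite orbits, defined for all positive and negative times, such that the forward half and the backward half of the plaid path each have unbounded projections to both coordinate axes.*

What is new is the proof, and in particular the closed formula for the tiling in Proposition 1. We work at the irrational parameter throughout. No copying lemma, induction on parameters or geometric limit is needed, and the starting point of the orbit is explicit. Only the construction of the PET is taken from earlier work.

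Several ideas have precedents. Trapping an arc in a box, using rarely crossed grid lines as barriers, and looking for the orbit on one particular line in the torus all come from [S2]. Describing curves as colour boundaries is analogous to Pete's height function for corner percolation [Pe]. Lemma 2 is a standard kind of fact about Sturmian words (see [L, Ch. 2]), and we include its proof.

## 2. The plaid PET

We recall the construction of [S0, §3]. The appendix checks that the table below agrees with the grid description of the model used in [S2].

Let $\Lambda\subset\mathbb R^3$ be the lattice generated by $(2,P,P)$, $(0,2,0)$ and $(0,0,2)$. Represent a point of $\mathbb R^3/\Lambda$ by $(T,U_1,U_2)\in[-1,1]^3$. Five *cuts*, depending on $T$, divide $[-1,1]$ into four intervals. Each of $U_1,U_2$ receives a letter according to the interval containing it. The letters are listed from left to right.

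| Zone | Range of $T$ | Cuts | $U_1$ letters | $U_2$ letters |
|---|---|---|---|---|
| 1 | $[-1,\,P-1]$ | $-1,\ T,\ 1-P,\ T+2-P,\ 1$ | N E S W | S E N W |
| 2 | $(P-1,\,1-P]$ | $-1,\ P-1,\ T,\ 1-P,\ 1$ | N W E S | S W E N |
| 3 | $(1-P,\,1]$ | $-1,\ T-2+P,\ P-1,\ T,\ 1$ | E N W S | E S W N |

The letters name the sides of a unit square. If the two letters agree, the point's *tile* is an empty square. Otherwise the tile *uses* the two named sides: it carries a connector joining their midpoints through the centre.

A point is *regular* if neither $U_1$ nor $U_2$ is a cut. The tile is constant near a regular point, because the descriptions give the same tile where two zones meet and where the faces $T=\pm1$ are glued.

The torus $\widehat X_P$ is the double cover obtained by replacing the generator $(2,P,P)$ with $(4,2P,2P)$. On it the connectors are coherently directed, from the $U_1$ letter to the $U_2$ letter on one sheet and oppositely on the other. Put
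$$\Xi(x,y)=(2Px+2y,\ 2Px,\ 2Px+2Py).$$
If the connector of $z$ exits in the unit direction $v$, the PET sends $z$ to $z+\Xi(v)$. Points with empty tiles are fixed. The plaid path of an orbit is the path whose successive steps are these vectors $v$.

An *offset* $V\in\mathbb R^3$ is *good* if $\Xi(w)+V$ is regular for every $w\in(\mathbb Z+\frac12)^2$. In that case, place the tile of $\Xi(w)+V$ on the square centred at $w$. The connectors join up into disjoint *plaid curves* without endpoints. Since $\Xi$ is linear, the orbit of $\Xi(w)+V$ is defined for all time and follows the curve through $w$. That curve is its plaid path.

Suppose $P$ is irrational. Then distinct squares give distinct points of the torus. Indeed, if $\Xi(x,y)\in\Lambda$ with $x,y\in\mathbb Z$, the first coordinate forces $x=0$, and the difference of the last two forces $y=0$. So an unbounded plaid curve for a good offset gives an infinite orbit. The directions of the connectors play no further role.

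## 3. A parity formula

Put $\alpha=P/2$. For $\theta\notin\mathbb Z+\alpha\mathbb Z$, let
$$V_\theta=(0,\ 1-2\theta,\ 2\theta-1),\qquad f(j)=\lfloor \alpha j+\theta\rfloor .$$
For integers $x\ge0$ and $y$, define
$$I_x=\mathbb Z\cap[Px,(2-P)x],\qquad 
\chi(x,y)=\sum_{i\in I_x}\big(f(y+i)+f(y-i)\big)\pmod 2. \tag{1}$$
We have $I_0=\{0\}$, so $\chi(0,y)=0$. For $x\ge1$, the set $I_x$ lies in $(0,2x)$, contains $x$, and is symmetric under $i\mapsto 2x-i$. In particular, **$I_x$ has an odd number of elements.**

**Proposition 1.** *For any $P\in(0,1)$ and $\theta\notin\mathbb Z+\alpha\mathbb Z$, the offset $V_\theta$ is good. A tile in the half-plane $x\geq0$ uses a side if and only if $\chi$ differs at the two endpoints of that side.*

*Proof.* Consider the square with lower left corner $(x,y)\in\mathbb Z^2$. Put $\kappa=\lfloor P(x+\frac12)\rfloor$ and $\ell=2x-\kappa$. Subtracting $(y+\kappa+1)(2,P,P)$ from $\Xi(x+\frac12,y+\frac12)+V_\theta$ gives
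$$T=P(2x+1)-2\kappa-1,\quad U_1=P(\ell-y)+1-2\theta,\quad U_2=P(\ell+y+1)-1+2\theta .$$
Here $T\in[-1,1)$, and the letters of $U_1,U_2$ are read modulo 2. It follows that
$$\frac{U_2+1}2=\alpha(y+\ell+1)+\theta,\qquad \frac{U_2-T}2=\alpha(y-\kappa)+\theta+\kappa,\qquad \frac{U_2-U_1}2=\alpha(2y+1)+2\theta-1 .$$
Every cut $c$ differs from $-1$ or from $T$ by an integer combination of $P$ and $2$. Hence there are integers $i$ (the *index* of $c$) and $\nu$ such that
$$\frac{U_2-c}2=\alpha(y+i)+\theta+\nu,\qquad \frac{c-U_1}2=\alpha(y+1-i)+\theta-\nu-1. \tag{2}$$
Neither number is an integer, so $V_\theta$ is good.

Now let $x\ge0$. The next table lists the indices and the integer intervals $I_x$, $I_{x+1}$. The latter follow from $Px=\kappa+\frac{T+1-P}{2}$ and $P(x+1)=\kappa+\frac{T+1+P}{2}$.

| Zone | Indices of the five cuts | $I_x$ | $I_{x+1}$ |
|---|---|---|---|
| 1 | $\ell+1,\ -\kappa,\ \ell+2,\ 1-\kappa,\ \ell+1$ | $[\kappa,\ \ell]$ | $[\kappa+1,\ \ell+1]$ |
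| 2 | $\ell+1,\ \ell,\ -\kappa,\ \ell+2,\ \ell+1$ | $[\kappa+1,\ \ell-1]$ | $[\kappa+1,\ \ell+1]$ |
| 3 | $\ell+1,\ -\kappa-1,\ \ell,\ -\kappa,\ \ell+1$ | $[\kappa+1,\ \ell-1]$ | $[\kappa+2,\ \ell]$ |

Write $e(i)=f(y+i)$. Let $c\le c'$ be consecutive cuts, with data $(i,\nu)$ and $(i',\nu')$. By (2), the indicators of $U_2\in(c,c')+2\mathbb Z$ and of $U_1\in(c,c')+2\mathbb Z$ are, respectively,
$$\Big\lfloor\frac{U_2-c}2\Big\rfloor-\Big\lfloor\frac{U_2-c'}2\Big\rfloor=e(i)-e(i')+\nu-\nu',$$
$$\Big\lfloor\frac{c'-U_1}2\Big\rfloor-\Big\lfloor\frac{c-U_1}2\Big\rfloor=e(1-i')-e(1-i)+\nu-\nu'.$$
The constant is $\nu-\nu'=\frac{c'-c}2-\alpha(i-i')$.

A side is used when exactly one of $U_1,U_2$ has its letter, that is, when the two indicators for that letter have odd sum. The two intervals carrying a given letter have the same length and the same value of $i-i'$. So their constants cancel modulo 2, and the side is used exactly when the sum of $e$ over the four arguments below is odd. Here $D(r,s)$ denotes the list $r,\ 1-r,\ s+1,\ -s$.

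| Zone | S | N | W | E |
|---|---|---|---|---|
| 1 | $\pm\kappa,\ \pm(\ell+1)$ | $1\pm\kappa,\ 1\pm(\ell+1)$ | $D(\kappa,\ell)$ | $D(\kappa+1,\ell+1)$ |
| 2 | $\pm\ell,\ \pm(\ell+1)$ | $1\pm\ell,\ 1\pm(\ell+1)$ | $D(\kappa+1,\ell-1)$ | $D(\kappa+1,\ell+1)$ |
| 3 | $\pm(\kappa+1),\ \pm\ell$ | $1\pm(\kappa+1),\ 1\pm\ell$ | $D(\kappa+1,\ell-1)$ | $D(\kappa+2,\ell)$ |

These sums are exactly the changes in $\chi$. Along a horizontal side, the terms of (1) that change are those indexed by the symmetric difference of $I_x$ and $I_{x+1}$. This gives columns S and N. Along a vertical side with summation interval $[r,s]$, the change in (1) telescopes to
$$e(s+1)-e(r)+e(1-r)-e(-s).$$
This gives columns W and E. ∎

From now on $P$ is irrational. Replacing $\lfloor\alpha j+\theta\rfloor$ by $\lfloor-\alpha j-\theta\rfloor$ replaces $f$ by $-1-f$ and leaves $\chi$ unchanged. We may therefore choose either sign in $\beta=\pm\alpha$ and use
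$$f(j)=\lfloor\beta j+\theta\rfloor$$
in (1). For $\theta\notin\mathbb Z+\beta\mathbb Z$, this $\chi$ describes the tiling with the good offset $V_{\pm\theta}$. We call the fractional part of $\beta y+\theta$ the *phase* of the integer $y$.

## 4. A box with two exits

Consider fractions with positive denominators such that
$$\frac ab<\beta<\frac nm,\qquad nb-am=1. \tag{3}$$
Put $\delta=n-\beta m$, so that $0<\delta<1/b$.

**Lemma 2.** *Let $0<\varphi<\delta$, and let $j$ be an integer with $-b<j<b+m$. Then $\beta j+\varphi$ is not an integer, and $\lfloor\beta j+\varphi\rfloor=\lfloor aj/b\rfloor$.*

*Proof.* Given $h\in\mathbb Z$, write $(j,h)=u(b,a)+v(m,n)$ with $u,v\in\mathbb Z$. Then
$$bh-aj=v,\qquad \beta j+\varphi-h=u(\beta b-a)-v\delta+\varphi .$$
If $h\le aj/b$, then $v\le0$, and $j>-b$ forces $u\ge0$. So $h<\beta j+\varphi$. If $h>aj/b$, then $v\ge1$, and $j<b+m$ forces $u\le0$. So $h>\beta j+\varphi$. ∎

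**Lemma 3.** *Suppose that $b$ is even, that $\theta\notin\mathbb Z+\beta\mathbb Z$, and that the integer $t$ has phase in $(0,\delta)$. Then an arc of a plaid curve joins $(\frac12,t)$ to $(\frac12,t+m)$ inside the box $[0,b/2]\times[t,t+m]$.*

*Proof.* Replacing $\theta$ by the phase of $t$ translates $\chi$ vertically. So we may assume $t=0$ and $0<\theta<\delta$. At lattice points of the box, every argument of $f$ in (1) lies in $(-b,b+m)$. By Lemma 2 we may therefore compute with $f(j)=\lfloor aj/b\rfloor$.

On the left side of the box, $\chi=0$. At every other lattice point of the boundary, $\chi$ is a sum of an odd number of odd terms, as we now check.

* **Bottom.** For $0<i<b$ we have $b\nmid ai$. Hence $f(i)+f(-i)=-1$.
* **Top.** Since $am=nb-1$ and $b\nmid ai$, we have $f(m\pm i)=n+\lfloor(\pm ai-1)/b\rfloor=n+f(\pm i)$. Hence $f(m+i)+f(m-i)=2n-1$.
* **Right.** Use the symmetry $i\mapsto b-i$ of $I_{b/2}$ to pair $f(y+i)$ with $f(y+i-b)$. These differ by $a$, which is odd because $b$ is even.

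So $\chi$ changes along exactly two unit edges of the boundary, those with midpoints $(\frac12,0)$ and $(\frac12,m)$. By Proposition 1 a curve enters the box at the first point, and it can only leave at the second. ∎

For example, take $\beta=\alpha=(3-\sqrt5)/2$, which lies between $3/8$ and $2/5$. The values of $\chi$ on $[0,4]\times[0,5]$ are
$$\begin{matrix}0&1&1&1&1\\0&0&0&0&1\\0&1&1&0&1\\0&1&1&0&1\\0&0&0&0&1\\0&1&1&1&1\end{matrix}$$

## 5. Proof of the theorem

**Choosing the fractions.** Start with $0/1<\alpha<1/1$. Repeatedly replace one endpoint by the mediant of the two, keeping $\alpha$ inside. The endpoints always have determinant 1 and converge to the irrational $\alpha$, so both denominators tend to infinity. If both denominators are odd, the mediant has even denominator. Thus infinitely many of these intervals have an endpoint with even denominator.

Negation exchanges left and right endpoints. So for a suitable sign in $\beta=\pm\alpha$, there are solutions of (3) with $b$ even and with $b,m$ arbitrarily large. Since $\delta<1/b$, we can choose a sequence of them with
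$$m_1<m_2<\cdots,\qquad \delta_{k+1}<\delta_k/2 .$$

**Choosing the offset.** Define
$$\theta=\delta_1-\delta_2+\delta_3-\cdots,\qquad y_0=0,\qquad y_k=m_1-m_2+\dots+(-1)^{k-1}m_k .$$
Since the $m_k$ increase, $y_{2k}\to-\infty$ and $y_{2k+1}\to+\infty$. The tails $\rho_k=\delta_k-\delta_{k+1}+\cdots$ satisfy $\delta_k/2<\rho_k<\delta_k$. From $\beta m_k\equiv-\delta_k \pmod 1$ we get
$$\beta y_k+\theta\equiv(-1)^k\rho_{k+1}\pmod 1 .$$
The heights $y_{k-1}$ and $y_k$ differ by $m_k$, and the lower one is the one with even subscript. Its phase is $\rho_k$ or $\rho_{k+1}$. In either case,
$$\text{the lower of } y_{k-1},\,y_k \text{ has phase in }(0,\delta_k). \tag{4}$$
By (4) and Lemma 2, $\beta j+\theta\notin\mathbb Z$ for all integers $j$ between $y_{k-1}$ and $y_k$. These ranges exhaust $\mathbb Z$. So $\theta\notin\mathbb Z+\beta\mathbb Z$, and the offset is good.

**The vertical projection.** Let $z_k=(\frac12,y_k)$. By (4) and Lemma 3, a plaid arc $\gamma_k$ joins $z_{k-1}$ to $z_k$ and stays between their heights. Hence all the $z_k$ lie on one plaid curve $\Gamma$.

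The arcs $\gamma_k$ and $\gamma_{k+1}$ leave $z_k$ in the same direction, downward for odd $k$ and upward for even $k$. Since $\gamma_{k+1}$ is taller, it contains $\gamma_k$. The points therefore occur along $\Gamma$ in the order
$$\dots,\ z_4,\ z_2,\ z_0,\ z_1,\ z_3,\ \dots$$
One half of $\Gamma$ meets every positive height, and the other meets every negative height.

**The horizontal projection.** The curve $\Gamma$ stays in $x>0$, because $\chi(0,y)=0$ for all $y$. Fix an integer $R\ge1$. None of the finitely many numbers $\beta i$ with $0<i<2R$ lies in $\mathbb Z+\frac12$. So if the phase of $y$ is close enough to $\frac12$, then
$$f(y\pm i)=f(y)\pm\big\lfloor\beta i+\tfrac12\big\rfloor\qquad(0<i<2R).$$
For such $y$ we have $\chi(x,y)=0$ for $0\le x\le R$, and $\Gamma$ can meet height $y$ only at $x>R$. As $\beta$ is irrational, there are such integers $y$ of both signs. So each half of $\Gamma$ reaches $x>R$, for every $R$.

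By §2, $\Gamma$ is the plaid path of an infinite orbit with the required properties.

**Counting.** The same construction applies to every infinite subsequence of our sequence of fractions. Different subsequences give different values of $\theta\in(0,1)$. Indeed, the intervals $(\delta_k/2,\delta_k)$ are disjoint, so $\theta$ determines the first term of its series and, inductively, every term. The starting points $\Xi(\frac12,\frac12)+V_{\pm\theta}$ are then distinct. Each orbit is countable, so there are continuum many orbits. ∎

**Example.** Let $P=2\sqrt2-2$, so $\alpha=\sqrt2-1$. Take $\beta=-\alpha$ and the intervals $(-\frac12,-\frac25)$, $(-\frac5{12},-\frac{12}{29})$, $(-\frac{29}{70},-\frac{70}{169}),\dots$ given by the convergents. Then $\delta_k=\alpha^{2k+1}$ and $\theta=\frac34\sqrt2-1$. For the offset $V_{-\theta}$, a single curve passes through $(\frac12,y)$ for $y=0,\,5,\,-24,\,145,\dots$

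## Appendix. Agreement with the grid description

This appendix is not needed for the proof. It verifies that the table in §2 assigns the same tiles as Schwartz's partition, using only the description of the model given in [S2].

Let $0<p<q$ be coprime with $\omega=p+q$ odd. Put $P=2p/\omega$ and $Q=2-P$. Write $[t]$ for the representative of $t$ modulo 2 in $[-1,1)$.

For integers $j$ and $h$, give the value $[Pj+1]$ to the lines of slopes $-P$ and $-Q$ through $(0,j)$. Give the value $[2Ph]$ to the lines $x=h$ and $y=h$. A crossing of a slanting line with a grid line is *light* if the first value lies strictly between 0 and the second. The Isomorphism Theorem of [S0] says that, with offset 0, Schwartz's tiles use exactly those sides that carry exactly one light crossing. Crossings are counted once for each slanting line.

Take $\theta=\frac12$ in Proposition 1, which is allowed because $\omega$ is odd. Then $V_\theta=0$, and $f(j)$ is the integer nearest to $\alpha j$. In particular $f(-j)=-f(j)$. Put
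$$\xi=\alpha j-f(j),\qquad \eta=2\alpha h-f(2h).$$
Both lie in $(-\frac12,\frac12)$. The grid line has value $2\eta$. The slanting line has value $2\xi-1$ if $\xi\ge0$, and $2\xi+1$ otherwise. So the crossing is light exactly when $|\eta-\xi|>\frac12$. Since $\alpha(2h-j)=f(2h)-f(j)+\eta-\xi$, this happens exactly when
$$f(j)+f(2h-j)+f(2h)\ \text{ is odd.} \tag{5}$$

Consider a square with lower left corner $(x,y)$, where $x>0$ and neither $x$ nor $x+1$ is divisible by $\omega$. Write $I_x=[r,s]$, so $r+s=2x$.

* The left side meets the two slanting lines with $j=y+r$ and $j=y+s+1$. Adding the expressions (5) with $h=x$ gives, modulo 2, the sum of $e$ over $D(r,s)$. This is $\chi(x,y+1)-\chi(x,y)$.
* The bottom side meets the two slanting lines with $j=y+i$, where $i$ lies in the symmetric difference of $I_x$ and $I_{x+1}$. Adding the expressions (5) with $h=y$ gives $\chi(x+1,y)-\chi(x,y)$ modulo 2.

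The same calculations apply to the right and top sides. By Proposition 1, our table and Schwartz's partition assign the same tile to every such square.

The images of the square centres form a full grid of spacing $2/\omega$ in the torus [S0, §1]. They are periodic in $x$, so we have omitted only two values of $T$. As $p/q$ varies, the points $(P,T,U_1,U_2)$ just checked are therefore dense in $[0,1]\times[-1,1]^3$. Both partitions of this set consist of finitely many polytopes, so their labelled regions coincide.

## References

[L] M. Lothaire, *Algebraic Combinatorics on Words*, Cambridge University Press, 2002.

[Pe] G. Pete, Corner percolation on $\mathbb Z^2$ and the square root of 17, *Ann. Probab.* 36 (2008); arXiv:math/0507457.

[S0] R. E. Schwartz, Introducing the plaid model, arXiv:1506.01202 (2015).

[S1] R. E. Schwartz, *Outer Billiards on Kites*, Annals of Mathematics Studies 171, Princeton University Press, 2009.

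[S2] R. E. Schwartz, Unbounded orbits in the plaid model, arXiv:1507.03284 (2015).

[S3] R. E. Schwartz, The plaid model and outer billiards on kites, arXiv:1511.09091 (2015).

[S4] R. E. Schwartz, *The Plaid Model*, Annals of Mathematics Studies 198, Princeton University Press, 2019.
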